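# Syzygies of adjoint line bundles with a nef twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an ample and base point free line bundle and $B$ a nef line bundle on a smooth complex projective $n$-fold $X$. We show that $K_X+mA+B$ satisfies property $N_p$ for $m\ge n+1+p$ and has a Koszul section ring for $m\ge n+2$. This removes the hypothesis $B=0$ from the theorems of Bangere and Lacini in [1].

## 1. Introduction.

A globally generated line bundle $L$ on a smooth complex projective variety $X$ satisfies *property $N_0$* if its section ring $R(X,L)=\bigoplus_{q\ge0}H^0(L^q)$ is generated in degree one. It satisfies *property $N_p$* if, moreover, the ideal of relations is generated by quadrics and its minimal resolution is linear for the first $p$ steps. Green [5] proved that $N_p$ holds on a curve of genus $g$ when $\deg L\ge 2g+1+p$. In dimension $n$, Mukai's conjecture predicts $N_p$ for the adjoint bundles
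$$L=K_X+mA+B,\qquad A\text{ ample},\quad B\text{ nef},\quad m\ge n+2+p .$$

For $A$ very ample, Ein and Lazarsfeld [4] proved that $m\ge n+1+p$ is enough, and Pareschi [9] studied the Koszul property of the section ring. Ein and Lazarsfeld asked whether "very ample" can be weakened to "ample and base point free". Bangere and Lacini [1] showed that it can when $B=0$.

For arbitrary ample $A$ the conjecture is false, by recent examples of Caucci and Park [3]. Their examples also show that the twist matters. On one of their surfaces $K_X+4A$ satisfies $N_0$, while $K_X+4A+B$ with $B=A$ does not.

This paper treats a base point free $A$ together with an arbitrary nef twist. Our result is the following.

> *Let $X$ be a smooth complex projective variety of dimension $n$. Let $A$ be an ample and base point free line bundle on $X$, and let $B$ be a nef line bundle. Then:*
>
> *a) $K_X+mA+B$ satisfies property $N_p$ for every $m\ge n+1+p$;*
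>
> *b) the section ring of $K_X+mA+B$ is Koszul for every $m\ge n+2$.*

Thus the $N_p$ theorem of Ein and Lazarsfeld holds, with the same bound, for every ample and base point free $A$. In particular Mukai's conjecture is true for such $A$ in the form stated above.

The proof uses the theorems of [1], applied to auxiliary varieties. On a $\mathbf P^1$-bundle over $X$ they give a) and b) with both bounds increased by two. To remove this loss we map $X$ finitely onto $\mathbf P^n$ and isolate the part of the syzygy bundles that comes from the fibres of this map. That part commutes with base change. Pulling back by endomorphisms of $\mathbf P^n$ of large degree then turns any uniform vanishing statement for it into $0$-regularity, and the stated bounds follow.

Section 3 contains the weaker bounds and the base change argument. Statements a) and b) are Corollary 4.4 and Theorem 4.7.

## 2. Background material.

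**Notation.**

Varieties are smooth, connected and projective over $\mathbf C$, and $n=\dim X\ge1$. We write $\mathbf P=\mathbf P^n$. Line bundles are written additively in adjoint expressions and multiplicatively in tensor products. For a vector bundle $E$ we put $\mathbf P(E)=\operatorname{Proj}\operatorname{Sym}E$.

A sheaf is *acyclic* if its cohomology vanishes in all positive degrees. For a globally generated vector bundle $W$, the bundle $M_W$ is defined by
$$0\to M_W\to H^0(W)\otimes\mathcal O\to W\to0 .$$

**Syzygies.**

Let $L$ be a globally generated line bundle and let $V=H^0(L)$. The group $K_{p,q}(X,L)$ is the middle homology of the Koszul complex
$$\textstyle\bigwedge^{p+1}V\otimes H^0(L^{q-1})\to\bigwedge^{p}V\otimes H^0(L^{q})\to\bigwedge^{p-1}V\otimes H^0(L^{q+1}).$$
Property $N_p$ means that $K_{j,q}(X,L)=0$ for all $j\le p$ and $q\ge2$.

The ring $R=R(X,L)$ is *Koszul* if $\operatorname{Tor}^R_h(\mathbf C,\mathbf C)$ is concentrated in degree $h$ for every $h$. Equivalently, $R_+(1)$ has a linear free resolution over $R$.

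The next two lemmas are standard. The second is a form of a criterion of Lazarsfeld (see [9]). We recall the proofs because we need both directions.

**Lemma 2.1** (see [4]). *Let $L$ be globally generated, with $L^q$ acyclic for all $q\ge1$.*

*a) For $p\ge0$ and $q\ge1$ we have $K_{p,q+1}(X,L)\cong H^1(\bigwedge^{p+1}M_L\otimes L^q)$.*

*b) If $L$ satisfies $N_p$, then $\bigwedge^bM_L\otimes L^q$ is acyclic for $0\le b\le p+1$ and $q\ge1$.*

*Proof.* For $b\ge1$ there is an exact sequence
$$\textstyle0\to\bigwedge^bM_L\otimes L^q\to\bigwedge^bV\otimes L^q\to\bigwedge^{b-1}M_L\otimes L^{q+1}\to0 .$$
The Koszul cycles in $\bigwedge^pV\otimes H^0(L^{q+1})$ are the sections of $\bigwedge^pM_L\otimes L^{q+1}$, so the case $b=p+1$ gives a). For $i\ge2$ the sequence gives
$$\textstyle H^i(\bigwedge^bM_L\otimes L^q)\cong H^{i-1}(\bigwedge^{b-1}M_L\otimes L^{q+1}).$$
Hence b) follows from a) by induction on $b$. ∎

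**Lemma 2.2.** *Let $L$ be ample and globally generated, with $L^q$ acyclic for all $q\ge1$. Put $W_0=L$, and put $W_{h+1}=M_{W_h}\otimes L$ whenever $W_h$ is globally generated. Then $R(X,L)$ is Koszul if and only if, for all $h,r\ge0$, the bundle $W_h$ is defined and globally generated and $W_h\otimes L^r$ is acyclic.*

*Proof.* Write $R=R(X,L)$ and $\Gamma(W)=\bigoplus_{r\ge0}H^0(W\otimes L^r)$, so that $\Gamma(W_0)=R_+(1)$. If $W_h$ is globally generated, we have exact sequences
$$0\to W_{h+1}\otimes L^r\to H^0(W_h)\otimes L^{r+1}\to W_h\otimes L^{r+1}\to0.\tag{1}$$
They show that the map $\varepsilon_h:H^0(W_h)\otimes R\to\Gamma(W_h)$ has kernel $\Gamma(W_{h+1})(-1)$ and cokernel $\bigoplus_{r\ge0}H^1(W_{h+1}\otimes L^r)$. If the stated conditions hold, all the $\varepsilon_h$ are surjective, and they splice to a linear resolution of $\Gamma(W_0)$.

Conversely, let $R$ be Koszul. Assume inductively that $W_h$ is defined, that $\Gamma(W_h)$ has a linear resolution, and that $W_h\otimes L^r$ is acyclic for all $r\ge0$. Then $\varepsilon_h$ is surjective, so $W_h$ is globally generated because $L$ is ample.

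The map $\varepsilon_h$ is the first step of the minimal resolution of $\Gamma(W_h)$. Hence $\Gamma(W_{h+1})$ has a linear resolution, and $H^1(W_{h+1}\otimes L^r)=0$ for $r\ge 0$. For $i\ge2$, sequence (1) gives $H^i(W_{h+1}\otimes L^r)\cong H^{i-1}(W_h\otimes L^{r+1})=0$. ∎

**Regularity.**

A vector bundle $F$ on $\mathbf P$ is *$r$-regular* if $H^i(F(r-i))=0$ for all $i\ge1$. This property is preserved by extensions.

**Proposition 2.3** (see [7], §1.8). *Let $F$ be an $r$-regular and $F'$ an $r'$-regular vector bundle on $\mathbf P$.*

*a) $F$ is $(r+1)$-regular and $F(r)$ is globally generated. If $r\le1$, then $F$ is acyclic.*

*b) $F\otimes F'$ is $(r+r')$-regular, and $\bigwedge^aF$ is $ar$-regular.*

**Adjoint bundles.**

We use the main results of Bangere and Lacini in the following form.

**Theorem 2.4** (see [1]). *Let $Y$ be a smooth complex projective variety, and let $A'$ be an ample and base point free line bundle on $Y$. Then $K_Y+mA'$ satisfies $N_p$ for $m\ge\dim Y+1+p$, and its section ring is Koszul for $m\ge\dim Y+2$.*

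## 3. Adjoint bundles on finite covers of $\mathbf P^n$.

A *triple* $(X,f,B)$ consists of a variety $X$ of dimension $n$, a finite surjective morphism $f:X\to\mathbf P$, and a nef line bundle $B$ on $X$. The dimension $n$ is fixed throughout. We put $A=f^*\mathcal O(1)$. Every ample and base point free line bundle arises in this way, from $n+1$ general sections.

The morphism $f$ is finite and flat. So $f_*$ is exact, preserves cohomology, and takes vector bundles to vector bundles. We call a vector bundle $W$ on $X$ *$r$-regular* if $f_*W$ is $r$-regular. In that case, by the projection formula and Proposition 2.3, $W\otimes f^*F$ is $(r+r')$-regular for every $r'$-regular bundle $F$ on $\mathbf P$.

For $m\ge n+1$ we set
$$Q=K_X+(n+1)A+B=\omega_{X/\mathbf P}\otimes B,\qquad s=m-n-1,\qquad L=K_X+mA+B=Q\otimes A^s .$$

**Lemma 3.1.** *The bundles $Q$ and $L$ are globally generated, and $Q^q$ and $L^q$ are $0$-regular for all $q\ge1$. If $s\ge1$, then $L$ is ample.*

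*Proof.* For $1\le i\le n$ the bundle $(n+1-i)A+B$ is ample, so $H^i(Q\otimes A^{-i})=0$ by Kodaira vanishing. Thus $Q$ is $0$-regular. It follows that $f_*Q$ is globally generated, and so is the quotient $Q$ of $f^*f_*Q$. In particular $Q$ is nef. The same argument with $B+(q-1)Q$ in place of $B$ shows that $Q^q$ is $0$-regular. The assertions on $L=Q\otimes A^s$ follow. ∎

The next proposition gives our statements with weaker bounds. Its proof exhibits $R(X,L)$ as a retract of the section ring of a projective bundle. For the behaviour of syzygies under such retracts see [8]. Caucci and Park [3, §3] use a splitting of the same kind to carry their counterexample to higher dimension.

**Proposition 3.2.** *The bundle $L=K_X+mA+B$ satisfies $N_p$ for $m\ge n+3+p$, and $R(X,L)$ is Koszul for $m\ge n+4$.*

*Proof.* The line bundle $D=A+B$ is ample. Choose $k\ge1$ such that $kD$ is base point free. Let
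$$\rho:Y=\mathbf P(\mathcal O_X\oplus D)\to X$$
be the projective bundle, with tautological line bundle $\xi$. Then $\dim Y=n+1$ and $K_Y=-2\xi+\rho^*(K_X+D)$.

The two summands give sections $u\in H^0(\xi)$ and $v\in H^0(\xi-\rho^*D)$ with no common zero. Hence the sections $u^k$ and $\sigma v^k$, for $\sigma\in H^0(kD)$, generate $k\xi$. Therefore
$$A'=\rho^*A+k\xi$$
is base point free. It has positive degree on every curve of $Y$, so it is ample.

Put $c=(m-1)k-2>0$. Since $D+(m-1)A=mA+B$, we have
$$L':=K_Y+(m-1)A'=c\,\xi+\rho^*L .$$
By Theorem 2.4, $L'$ satisfies $N_p$ when $m-1\ge n+2+p$, and $R'=R(Y,L')$ is Koszul when $m-1\ge n+3$.

Now
$$R'_q=\bigoplus_{w=0}^{qc}H^0(X,\,qL+wD).$$
The weight $w$ is a second grading of the ring $R'$. All weights are nonnegative, and the subring of weight zero is $R(X,L)$.

The Koszul complex of $(Y,L')$ is the direct sum of its parts of given total weight. Its part of weight zero is the Koszul complex of $(X,L)$. So $K_{j,q}(X,L)$ is a direct summand of $K_{j,q}(Y,L')$.

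The same reasoning applies to the reduced bar complex, whose terms are $(R'_+)^{\otimes h}$. It shows that $\operatorname{Tor}_h^{R(X,L)}(\mathbf C,\mathbf C)$ is a graded direct summand of $\operatorname{Tor}_h^{R'}(\mathbf C,\mathbf C)$. Both assertions follow. ∎

We now introduce relative versions of the bundles $M_W$. For a vector bundle $W$ on $X$, the map $f^*f_*W\to W$ is surjective because $f$ is finite. Define vector bundles
$$N(W)=\ker(f^*f_*W\to W),\qquad T(W)=N(W)\otimes Q,\qquad N=N(Q).$$
The functors $N(\cdot)$ and $T(\cdot)$ are exact, by the snake lemma. By the projection formula they commute with tensoring by bundles pulled back from $\mathbf P$. We write $T^h$ for the $h$-th iterate of $T$.

**Lemma 3.3.** *Let $W$ be a $0$-regular vector bundle on $X$. Then $W$ is globally generated, and there is an exact sequence*
$$0\to f^*M\to M_W\to N(W)\to0,$$
*where $M$ is a $1$-regular vector bundle on $\mathbf P$.*

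*Proof.* The bundle $F=f_*W$ is globally generated, and $H^0(F)=H^0(W)$. The evaluation map of $W$ is the composite of the surjections
$$H^0(F)\otimes\mathcal O_X\to f^*F\to W .$$
This gives the sequence, with $M=M_F$.

We have $H^1(M)=0$, because the evaluation map of $F$ is bijective on global sections and $H^1(\mathcal O_{\mathbf P})=0$. For $2\le i\le n$, the group $H^i(M(1-i))$ lies in an exact sequence between $H^{i-1}(F(1-i))$ and $H^0(F)\otimes H^i(\mathcal O(1-i))$. Both of these vanish. ∎

The following proposition is the main step. It uses a covering construction in the style of Bloch and Gieseker [2].

**Proposition 3.4.** *Fix one of the expressions $\bigwedge^bN\otimes Q^q$ or $T^h(Q)\otimes Q^r$, with given exponents. For each triple let $W$ denote the vector bundle it defines. Suppose there is an integer $t\ge0$, independent of the triple, such that $W\otimes A^t$ is acyclic for every triple. Then $W$ is $0$-regular for every triple.*

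*Proof.* Fix a triple $(X,f,B)$ and put $k=t+n+1$. Let $\varphi:\mathbf P\to\mathbf P$ be the map
$$(x_0:\dots:x_n)\mapsto(x_0^k:\dots:x_n^k),$$
followed by a general automorphism of $\mathbf P$.

The ring $\mathbf C[x_0,\dots,x_n]$ is free over $\mathbf C[x_0^k,\dots,x_n^k]$, with basis the monomials $x^a$ for $a\in\{0,\dots,k-1\}^{n+1}$. Hence, for every integer $e$,
$$\varphi_*\mathcal O(e)\cong\bigoplus_{j\in\mathbf Z}\ \bigoplus_{\substack{a\in\{0,\dots,k-1\}^{n+1}\\ a_0+\dots+a_n=e+kj}}\mathcal O(-j).\tag{2}$$
By our choice of $k$ we have $0\le t+kj\le(n+1)(k-1)$ for $0\le j\le n$. So each of $\mathcal O,\mathcal O(-1),\dots,\mathcal O(-n)$ is a direct summand of $\varphi_*\mathcal O(t)$.

Form the cartesian square of finite flat morphisms
$$\begin{array}{ccc}X_1&\xrightarrow{\ \pi\ }&X\\ {\scriptstyle f_1}\big\downarrow&&\big\downarrow{\scriptstyle f}\\ \mathbf P&\xrightarrow{\ \varphi\ }&\mathbf P.\end{array}$$
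By Kleiman's transversality theorem [6], $X_1$ is smooth of pure dimension $n$. By (2) with $e=0$, the bundle $\pi_*\mathcal O_{X_1}=f^*\varphi_*\mathcal O$ is the direct sum of one copy of $\mathcal O_X$ and of negative powers of $A$. So $h^0(\mathcal O_{X_1})=1$, and $X_1$ is connected. Thus $(X_1,f_1,\pi^*B)$ is a triple. We mark the objects attached to it with the subscript $1$.

The relative dualizing sheaf of a finite flat morphism commutes with base change, so $Q_1=\pi^*Q$. For every vector bundle $G$ on $X$ we have $f_{1*}\pi^*G=\varphi^*f_*G$, compatibly with the evaluation maps. Hence $N_1(\pi^*G)=\pi^*N(G)$ and $T_1(\pi^*G)=\pi^*T(G)$. It follows that the bundle defined by our expression on $X_1$ is $\pi^*W$.

Apply the hypothesis to the new triple. For all $i\ge1$ we obtain
$$0=H^i(X_1,\ \pi^*W\otimes f_1^*\mathcal O(t))=H^i(\mathbf P,\ \varphi^*f_*W\otimes\mathcal O(t))=H^i(\mathbf P,\ f_*W\otimes\varphi_*\mathcal O(t)).$$
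For $1\le i\le n$ the last group contains $H^i((f_*W)(-i))$ as a direct summand. Therefore $W$ is $0$-regular. ∎

## 4. Syzygies of adjoint bundles.

We keep the notation of Section 3. By Lemma 3.1, Lemma 2.1 applies to $L=Q\otimes A^s$ for all $s\ge0$, and Lemma 2.2 applies for all $s\ge1$.

**Lemma 4.1.** *Let $b,q\ge1$ and $s\ge0$ satisfy $b\le qs+1$. Assume that $\bigwedge^cN\otimes Q^q$ is $0$-regular for $0\le c<b$. Then for all $i\ge1$,*
$$\textstyle H^i(\bigwedge^bM_L\otimes L^q)\cong H^i(\bigwedge^bN\otimes Q^q\otimes A^{s(b+q)}).$$

*Proof.* Lemma 3.3, applied to $L$, gives an exact sequence
$$0\to f^*M\to M_L\to N\otimes A^s\to0$$
in which $M$ is $1$-regular. It induces a surjection
$$\textstyle\bigwedge^bM_L\otimes L^q\to\bigwedge^bN\otimes Q^q\otimes A^{s(b+q)} .$$
The kernel has a filtration with successive quotients
$$\textstyle f^*\big(\bigwedge^aM\big)\otimes\big(\bigwedge^{b-a}N\otimes Q^q\big)\otimes A^{s(b-a+q)},\qquad1\le a\le b .$$
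The bundle $\bigwedge^aM$ is $a$-regular, and the middle factor is $0$-regular by assumption. So this quotient is $\big(a-s(b-a+q)\big)$-regular. Since
$$a-s(b-a+q)\le b-sq\le1,$$
it is acyclic. Hence the kernel is acyclic, and the lemma follows. ∎

**Proposition 4.2.** *For every triple, $\bigwedge^bN\otimes Q^q$ is $0$-regular for all $b\ge0$ and $q\ge1$.*

*Proof.* Fix $q$. We argue by induction on $b$, for all triples at once. The case $b=0$ is Lemma 3.1.

Let $b\ge1$ and take $s=b+1$, that is, $m=n+3+(b-1)$. By Proposition 3.2, $L$ satisfies $N_{b-1}$. So $\bigwedge^bM_L\otimes L^q$ is acyclic by Lemma 2.1 b). By the inductive hypothesis and Lemma 4.1, the bundle $\bigwedge^bN\otimes Q^q\otimes A^t$ is acyclic for $t=(b+1)(b+q)$. This holds for every triple with the same $t$, so Proposition 3.4 completes the induction. ∎

**Theorem 4.3.** *Let $A$ be an ample and base point free line bundle and $B$ a nef line bundle on $X$. Let $L=K_X+mA+B$ with $m\ge n+1$. Then $L$ is globally generated, and*
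$$K_{p,q+1}(X,L)=0\qquad\text{for all }q\ge1\text{ and }0\le p\le q(m-n-1).$$

*Proof.* Choose a finite morphism $f:X\to\mathbf P$ with $f^*\mathcal O(1)=A$, and put $s=m-n-1$. Global generation is part of Lemma 3.1. Let $b=p+1$, so that $b\le qs+1$. By Lemma 2.1 a), Proposition 4.2 and Lemma 4.1,
$$\textstyle K_{p,q+1}(X,L)\cong H^1(\bigwedge^bM_L\otimes L^q)\cong H^1(\bigwedge^bN\otimes Q^q\otimes A^{s(b+q)}).$$
The last group vanishes, because $\bigwedge^bN\otimes Q^q$ is $0$-regular and $s\ge0$. ∎

**Corollary 4.4.** *If $A$ is ample and base point free and $B$ is nef, then $K_X+mA+B$ satisfies $N_p$ for every $m\ge n+1+p$.*

For the Koszul property we compare the bundles $W_h$ of Lemma 2.2 with the bundles $T^h(Q)$.

**Lemma 4.5.** *Let $s\ge1$ and $h\ge0$. Assume that $T^c(Q)\otimes Q^r$ is $0$-regular for all $0\le c<h$ and $r\ge0$. Then $W_h$ is defined, and there is an exact sequence*
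$$0\to U_h\to W_h\to T^h(Q)\otimes A^{s(h+1)}\to0 .\tag{3}$$
*Here $U_h$ has a finite filtration whose quotients are of the form $f^*F\otimes T^c(Q)$, with $c<h$ and $F$ a $0$-regular vector bundle on $\mathbf P$. In particular $U_h\otimes L^r$ is $0$-regular for all $r\ge0$.*

*Proof.* The last assertion follows from the description of the filtration, since
$$f^*F\otimes T^c(Q)\otimes L^r=f^*(F(sr))\otimes T^c(Q)\otimes Q^r .$$

We prove the rest by induction on $h$. For $h=0$ we have $W_0=Q\otimes A^s$, and we take $U_0=0$.

Suppose that the statement holds for $h$, and that the regularity assumption holds for all $c\le h$. Then (3) shows that $W_h$ is $0$-regular. By Lemma 3.3 it is globally generated, so $W_{h+1}$ is defined. Tensoring the sequence of that lemma with $L$, we get
$$0\to f^*(M(s))\otimes Q\to W_{h+1}\to T(W_h)\otimes A^s\to0 .$$
Since $s\ge1$, the bundle $M(s)$ is $0$-regular. So the term on the left has the required form, with $c=0$.

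Now apply the exact functor $T(\cdot)\otimes A^s$ to (3) and to the filtration of $U_h$. We find that $T(W_h)\otimes A^s$ maps onto $T^{h+1}(Q)\otimes A^{s(h+2)}$. The kernel is filtered by bundles $f^*(F(s))\otimes T^{c+1}(Q)$ with $c+1\le h$. Together with the previous sequence, this gives the statement for $h+1$. ∎

**Proposition 4.6.** *For every triple, $T^h(Q)\otimes Q^r$ is $0$-regular for all $h,r\ge0$.*

*Proof.* We use induction on $h$, for all triples and all $r$ at once. The case $h=0$ is Lemma 3.1.

Let $h\ge1$ and take $s=3$, that is, $m=n+4$. The ring $R(X,L)$ is Koszul by Proposition 3.2, so $W_h\otimes L^r$ is acyclic by Lemma 2.2. By the inductive hypothesis and Lemma 4.5, $U_h\otimes L^r$ is acyclic too. Tensoring (3) with $L^r$, we see that $T^h(Q)\otimes Q^r\otimes A^t$ is acyclic for $t=3(h+1+r)$. This $t$ does not depend on the triple, so Proposition 3.4 applies. ∎

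**Theorem 4.7.** *If $A$ is ample and base point free and $B$ is nef, then $R(X,K_X+mA+B)$ is Koszul for every $m\ge n+2$.*

*Proof.* Choose $f$ as in the proof of Theorem 4.3. Here $s=m-n-1\ge1$. By Proposition 4.6, Lemma 4.5 applies for every $h$, and both outer terms of (3) are $0$-regular after tensoring with $L^r$ for any $r\ge0$. So every $W_h\otimes L^r$ is $0$-regular, hence acyclic and globally generated. The conclusion follows from Lemma 2.2. ∎

## 5. Observations.

**Powers of $A$.** The nef twist can be used to cancel the canonical bundle. Suppose that $\tau A-K_X$ is nef for some integer $\tau$, and write
$$mA=K_X+(m-\tau)A+(\tau A-K_X).$$
Then $mA$ satisfies $N_p$ for $m\ge n+1+p+\tau$, and its section ring is Koszul for $m\ge n+2+\tau$. In particular, if $-K_X$ is nef, then $mA$ satisfies $N_p$ for every ample and base point free $A$ and every $m\ge n+1+p$.

**Ample bundles with a free multiple.** Let $H$ be ample and suppose that $kH$ is base point free. Theorem 2.4, applied to $kH$, concerns $K_X+mH$ only when $k$ divides $m$. Taking $A=kH$ and $B=(m-k(n+1+p))H$ in Corollary 4.4, we obtain property $N_p$ for $K_X+mH$ for every integer $m\ge k(n+1+p)$.

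**The constants.** The numerical values in Theorem 2.4 play no role in the final bounds. Any thresholds depending only on $\dim Y$ and $p$ would give Proposition 3.2 with other constants. This would change only the integer $t$ in the proofs of Propositions 4.2 and 4.6. So, for ample and base point free $A$, the existence of uniform bounds for $B=0$ in all dimensions already implies the bounds $n+1+p$ and $n+2$ for every nef $B$.
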